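# The local converse theorem for $\mathrm{Sp}_{2r}$ with twists of bounded depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a generic representation of $p$-adic $\mathrm{Sp}_{2r}$ whose parameter has depth $d$. We prove that $\pi$ is determined by its central character and its gamma factors against supercuspidals of rank at most $r$ and depth at most an explicit number $d^+<d+1/r$. There is no restriction on $p$. Neither bound can be lowered in general. For $\mathrm{GL}_n$ we prove a corrected form of a conjecture of Luo and Stevens, and show that a correction is necessary. Our examples for the rank disprove a conjecture of Adrian and Stevens.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and residue field of order $q$. Extend the absolute value with $|\varpi|=q^{-1}$ to $\overline F$.

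A representation of $\mathrm{GL}_k(F)$ has *rank* $k$. We identify an irreducible supercuspidal $\tau$ of rank $k$ with the corresponding irreducible representation of the Weil group $W_F$. Its *depth* is $d(\tau)=\mathrm{sw}(\tau)/k$, where $\mathrm{sw}$ is the Swan conductor. The depth of a semisimple representation of $W_F$ is the largest depth of a constituent. Put
$$\mathcal T(r,\rho)=\{\text{supercuspidals of rank}\le r\text{ and depth}\le\rho\}.$$
This set is finite up to unramified twists, which only translate $s$ in a gamma factor.

For $\mathrm{Sp}_{2r}(F)$, "generic" refers to a fixed Whittaker datum. We use Shahidi's gamma factors, which agree with those of [Z] up to normalization [K]. An irreducible generic $\pi$ has a semisimple parameter $\sigma_\pi$ of dimension $2r+1$.

### Known results

Zhang [Z] proved that a generic supercuspidal of $\mathrm{Sp}_{2r}(F)$ is determined by its central character and all its twists of rank at most $r$. Jo [Jo] extended this to all generic representations. For $\mathrm{GL}_n$, Chai [C] and Jacquet–Liu [JL] proved that rank at most $\lfloor n/2\rfloor$ suffices.

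*Depth of the twists.* Stability [DH] shows that twists of depth greater than $2d$ cannot separate two parameters of depth at most $d$ with the same dimension and determinant. I know of no better general bound. Luo and Stevens [LS, Conjecture 1.3] conjectured that twists of depth at most $d$ suffice for supercuspidals of $\mathrm{GL}_n$ of depth $d$ with the same central character. This is known for simple supercuspidals [BH2, AL], and for certain families of depth $1/j$ on $\mathrm{GL}_{kj}$ [LS, AHL].

*Rank of the twists.* For odd $p$, Adrian and Stevens [AS] removed the hypothesis on central characters. For odd $p>r$ they showed that rank $r$ is needed for non-cuspidal representations. For $r$ odd and $p>r$, they conjectured that self-dual supercuspidals of $\mathrm{GL}_{2r}$ of a given parity are determined by twists of rank at most $r-1$. This would lower the rank in Zhang's theorem to $r-1$.

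### New results

Let $\Lambda_r$ be the set of fractions $a/j\ge0$ with $1\le j\le r$. If $q=2$, require in addition that $j\le r/2$ or $j=r$. Let $d^+$ be the least element of $\Lambda_r$ that is at least $d$. Thus
$$d\le d^+\le \lceil rd\rceil/r<d+1/r.$$

**Theorem A.** *Let $\pi,\pi'$ be irreducible generic representations of $\mathrm{Sp}_{2r}(F)$ with the same central character, and let $d=d(\sigma_\pi)$. If*
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)\quad\text{for all }\tau\in\mathcal T(r,d^+),$$
*then $\pi\cong\pi'$.*

Nothing is assumed about the depth of $\pi'$. The theorem follows from a statement about general linear groups.

**Theorem B.** *Let $\sigma,\sigma'$ be semisimple representations of $W_F$ with the same determinant and the same dimension, at most $2r+1$. Let $\rho\in\Lambda_r$ with $\rho\ge d(\sigma)$. If $\gamma(s,\sigma\otimes\tau,\psi)=\gamma(s,\sigma'\otimes\tau,\psi)$ for all $\tau\in\mathcal T(r,\rho)$, then $\sigma\cong\sigma'$.*

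The depth of a supercuspidal of $\mathrm{GL}_n$ has a denominator $j$ dividing $n$. Taking $r=\lfloor n/2\rfloor$ proves the Luo–Stevens conjecture whenever $j<n$, except possibly when $q=2$ and $n=3j$. In every case it proves the conjecture with $d^+$ in place of $d$.

The next two theorems show that both bounds are sharp, even for supercuspidals.

**Theorem C.** *Let $r\ge2$. Assume that $qr$ is odd, or that $q\notin\{2,3,5\}$. For each parity there are two non-isomorphic self-dual supercuspidals of $\mathrm{GL}_{2r}(F)$ of that parity, with the same central character, whose gamma factors agree for all twists of rank at most $r-1$. There is also such a pair of generic supercuspidals of $\mathrm{Sp}_{2r}(F)$.*

Thus the Adrian–Stevens conjecture fails for every odd $r\ge3$ and every odd $p$.

**Theorem D.** *Let $p>n\ge3$ and $r=\lfloor n/2\rfloor$. Let $u\ge3$ be prime to $n$, with $iu\not\equiv1\pmod n$ for $1\le i\le r$ (for example, $u\equiv-1$). Put $d=u/n$, so that $d<d^+$.*

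*There are two non-isomorphic supercuspidals of $\mathrm{GL}_n(F)$ of depth $d$, with the same central character, whose gamma factors agree for all twists of rank at most $r$ and depth less than $d^+$. If $n=2r$, there is also such a pair of generic supercuspidals of $\mathrm{Sp}_{2r}(F)$, with parameters of depth $d$.*

Thus the Luo–Stevens conjecture is false without the rounding. Where neither Theorem B nor Theorem D settles it, I do not decide whether $d^+$ can be replaced by $d$.

### Method

Inside a supercuspidal of $\mathrm{GL}_n$ of depth at most $\rho$ we find an irreducible representation of a pro-$p$ group $K$. The twists in $\mathcal T(r,\rho)$ determine this representation (Proposition 5.2). It in turn determines the deeper twists (Proposition 5.3). The known converse theorems then finish the proof.

Comparing two mirabolic subgroups is the classical device behind the $n\times(n-1)$ converse theorem. Lemma 3.1 is a form of the Howe–Moy intertwining argument. Our test vectors are in the spirit of Howe vectors, of [PS] and of [NV]. The calculation in §8 follows the method of [A, AS].

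## 2. Notation and quoted results

For parameters with the same dimension and determinant, equality of twisted gamma factors does not depend on $\psi$. We take $\psi$ trivial on $\mathfrak p$ and nontrivial on $\mathfrak o$.

Let $e_a$ and $e_a^*$ be the standard column and row vectors. For a square matrix $X$, write $\chi_X$ for its characteristic polynomial and put
$$\psi_X(h)=\psi\big(\operatorname{tr}X(h-1)\big).$$
Let $N=\sum_a e_{a+1}e_a^*$. On the upper unipotent group $U$, the function $\psi_N$ is the standard generic character. In $\mathrm{GL}_n(F)$ put
$$P=\{g:e_n^*g=e_n^*\},\qquad P'=\{g:ge_1=e_1\}.$$
A subscript on a group indicates the size of the matrices. Smaller general linear groups are embedded in the upper left corner. Generic representations are identified with their Whittaker models.

We use the local Langlands correspondence for $\mathrm{GL}_n$, multiplicativity and inductivity of gamma factors, and the following facts.

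**(F1) Conductors.** If a representation $V$ of $W_F$ has no inertia-fixed vectors, then $\gamma(s,V,\psi)$ is a constant times $q^{-s\,\mathrm{sw}(V)}$. For irreducible $\sigma,\tau$,
$$\mathrm{sw}(\sigma\otimes\tau)\le\dim\sigma\cdot\dim\tau\cdot\max(d(\sigma),d(\tau)),$$
with equality if the depths differ. For $a/j>0$ in lowest terms there is a supercuspidal of rank $j$ and depth $a/j$.

**(F2) Kirillov model** [BZ]. For a supercuspidal of $\mathrm{GL}_n(F)$, restriction to $P$ is an isomorphism from the Whittaker model onto $\text{c-Ind}_U^P\psi_N$.

**(F3) Functional equation** [JPS, Theorem 2.7]. Let $\pi,\tau$ be irreducible generic of ranks $n>k$. Let $W$ be a $\psi$-Whittaker function of $\pi$, and $W'$ a $\psi^{-1}$-Whittaker function of $\tau$. Let $w_n$ be the antidiagonal permutation matrix, $w_{n,k}=\operatorname{diag}(1_k,w_{n-k})$, and $\widetilde W(g)=W(w_n{}^tg^{-1})$. Put
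$$\Psi(W,W')=\int_{U_k\backslash \mathrm{GL}_k}W(g)W'(g)|\det g|^{s-\frac{n-k}2}\,dg,$$
$$\widetilde\Psi(W,W')=\int_{U_k\backslash \mathrm{GL}_k}\int_{x}\widetilde W\left(\begin{pmatrix}g&&\\x&1_{n-k-1}&\\&&1\end{pmatrix}w_{n,k}\right)\widetilde{W'}(g)|\det g|^{1-s-\frac{n-k}2}\,dx\,dg.$$
Then $\widetilde\Psi(W,W')=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau,\psi)\Psi(W,W')$.

**(F4) Completeness** [JSh, Lemma 3.2]. An element of $\text{c-Ind}_{U_k}^{\mathrm{GL}_k}\psi_N$ is zero if its integral against every $\psi^{-1}$-Whittaker function of every irreducible generic representation is zero.

**(F5) Strata** [BK, Chapters 2 and 8]. A supercuspidal of depth zero has a nonzero vector fixed by $1+M_k(\mathfrak p)$. A supercuspidal $\tau$ of positive depth contains a character $\psi_\alpha$ of $1+\mathfrak P^m$. Here $\mathfrak P$ is the radical of a hereditary order $\mathfrak A$ of period $l$, the algebra $F[\alpha]$ is a field, $\alpha\mathfrak A=\mathfrak P^{-m}$, and $d(\tau)=m/l$.

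**(F6) Tame twisting** [DH, Théorème 4.6]. If $\Sigma$ is irreducible of positive depth and $V$ is semisimple of depth zero, then
$$\gamma(s,\Sigma\otimes V,\psi)=\gamma(s,\Sigma\otimes\det V,\psi)\,\gamma(s,\Sigma,\psi)^{\dim V-1}.$$

**(F7) Transfer.** For $\pi$ irreducible generic on $\mathrm{Sp}_{2r}(F)$, the parameter $\sigma_\pi$ has trivial determinant, and $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\sigma_\pi\otimes\tau,\psi)$ for all supercuspidal $\tau$ [CKPS, §7]. If $\sigma$ is irreducible orthogonal of dimension $2r$, then $\sigma\oplus\det\sigma=\sigma_\pi$ for some generic supercuspidal $\pi$ [JSo]. This $\pi$ satisfies $\omega_\pi(-1)=\varepsilon(\tfrac12,\sigma_\pi,\psi)$ [L].

## 3. Characteristic polynomials

In §§3–5, fix a rational number $\rho>0$ and put $t=q^\rho$.

Call $z\in\overline F$ *small* if $|z|\le t$, and *large* otherwise. The small elements are partitioned into discs $\{z:|z-a|<t\}$. A *cluster* is the union of a Galois orbit of these discs.

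For $f=\sum a_iT^i$ put $\|f\|=\max_i|a_i|t^i$. For monic $f,g$ of equal degree, write $f\sim g$ if $\|f-g\|<\|f\|$. In that case $f$ and $g$ have the same number of roots in each disc, and hence the same number of large roots. To see this, rescale $T$ by an element of absolute value $t$, normalize the coefficients, and reduce modulo the maximal ideal. Roots are always counted with multiplicity.

For an $\mathfrak o$-submodule $L\subset M_k(F)$, let $L^*=\{Y:\operatorname{tr}(YL)\subset\mathfrak p\}$. Then $L^{**}=L$ and $(L\cap L')^*=L^*+L'^*$.

A *test pair* $(L,X)$ consists of a lattice $L$ of topologically nilpotent matrices with $LL\subset L$, and a matrix $X$ such that $\psi_X$ is a character of the group $1+L$. A representation *contains* $(L,X)$ if it contains this character.

**Lemma 3.1.** *Let $\tau$ be a subquotient of the representation parabolically induced from $\tau_1\otimes\dots\otimes\tau_m$, with each $\tau_i$ irreducible. Suppose $\tau$ contains $(L,X)$ and $\tau_i$ contains $(L_i,X_i)$. Then there are $Y\in X+L^*$ and $Y_i\in X_i+L_i^*$ with $\chi_Y=\prod_i\chi_{Y_i}$.*

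*Proof.* We may replace any of the pairs by a conjugate. Let $Q$ be the parabolic subgroup and $1+\mathfrak n$ its unipotent radical. Put $L'=\bigoplus L_i$ and $X'=\operatorname{diag}(X_i)$.

The induced representation has a $\psi_X$-eigenfunction for $1+L$. After conjugation it is nonzero at $1$. So the projector of $\bigotimes\tau_i$ onto its $\psi_X$-eigenspace for $(1+L)\cap Q$ is nonzero.

The translates of a $\psi_{X'}$-eigenvector span $\bigotimes\tau_i$. After conjugating the $(L_i,X_i)$, the projector is therefore nonzero on such an eigenvector. That vector transforms by $\psi_{X'}$ under $1+L'+\mathfrak n$. Hence $\psi_X=\psi_{X'}$ on $1+(L\cap(L'+\mathfrak n))$, which means
$$X-X'\in L^*+\textstyle\bigoplus_iL_i^*+\mathfrak n.$$
Thus $X+L^*$ contains a block triangular matrix with diagonal blocks in $X_i+L_i^*$. ∎

**Lemma 3.2.** *Let an irreducible $\tau$ contain $(L,X)$, and suppose $\chi_Y\sim f$ for all $Y\in X+L^*$. Let $\tau_i$, of rank $k_i$, belong to the supercuspidal support of $\tau$.*

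1. *If $d(\tau_i)>\rho$, then $f$ has at least $k_i$ large roots.*
2. *If $d(\tau_i)\le\rho$, then some cluster contains at least $k_i$ roots of $f$.*

*Proof.* Apply Lemma 3.1 with the pairs of (F5). If $d(\tau_i)=0$, then $Y_i$ is integral, so its eigenvalues lie in the disc around $0$.

Otherwise $Y_i\in\alpha+\mathfrak P^{1-m}$. Put $t_i=q^{d(\tau_i)}$. In the operator norm defined by the lattice chain of $\mathfrak A$, the matrix $\alpha$ has norm $t_i$ and $Y_i-\alpha$ has smaller norm. So $\chi_{Y_i}\sim\chi_\alpha$ with $t_i$ in place of $t$. Each eigenvalue of $Y_i$ is thus at distance less than $t_i$ from an eigenvalue of $\alpha$. The eigenvalues of $\alpha$ are Galois conjugate and have absolute value $t_i$. Hence the eigenvalues of $Y_i$ are all large if $t_i>t$, and lie in one cluster if $t_i\le t$. ∎

For a supercuspidal $\tau$ of positive depth, with $\alpha$ as in (F5), define
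$$c(\tau)=\det\alpha\in F^\times/(1+\mathfrak p).$$
The determinant is constant modulo $1+\mathfrak p$ on $\alpha+\mathfrak P^{1-m}=\alpha(1+\mathfrak P)$. By Lemma 3.1, $c(\tau)$ therefore depends only on $\tau$ and $\psi$.

## 4. Companion matrices and Whittaker functions

Define norms on columns, rows and matrices by
$$\|y\|=\max_a|y_a|t^a,\qquad \|w\|=\max_b|w_b|t^{-b},\qquad \|X\|=\max_{a,b}|X_{ab}|t^{a-b}.$$
They are submultiplicative, and $|\operatorname{tr}X|\le\|X\|$ and $\|N\|\le t$. Put
$$K=\{g:\|g-1\|<1\},\qquad \mathfrak j=\{X:\|X\|\le t^{-1}\},\qquad J=1+\mathfrak j.$$
Then $J$ is normal in the compact open group $K$. Entry by entry, one checks that $\mathfrak j^*=\{Z:\|Z\|<t\}$. If $\|\xi\|\le t$, then $\psi_\xi$ is a character of $J$ fixed under conjugation by $K$. Any $u\in U$ with $\|u\|\le1$ also has $\|u^{-1}\|\le1$, so it normalizes $J$ and $K$.

Let $\varphi\in\text{c-Ind}_U^P\psi_N$ be the function supported on $U(P\cap J)$ with $\varphi(uh)=\psi_N(u)\psi_N(h)$.

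For a column $y\in F^k$ put
$$\xi_y=N+ye_k^*,\qquad f_y=\chi_{\xi_y}=T^k-\sum_{a=1}^ky_aT^{a-1}.$$
Then $\|f_y\|=\max(t^k,\|y\|/t)$. All roots of $f_y$ are small exactly when $\|y\|\le t^{k+1}$, that is, when $\|\xi_y\|\le t$. All roots are large exactly when
$$|y_1|>t^k\quad\text{and}\quad |y_1|>|y_a|t^{a-1}\quad(2\le a\le k).\tag{4.1}$$

Let $\Omega=e_k^*\mathfrak j=\{w:\|w\|\le t^{-k-1}\}$ and $L_y=\{X\in\mathfrak j:\Omega Xy\subset\mathfrak p\}$. If $\|\xi_y\|\le t$, then $L_y=\mathfrak j$.

**Lemma 4.1.** *For every $y$, the pair $(L_y,\xi_y)$ is a test pair, and*
$$\psi_{\xi_y}(hh')=\psi_{\xi_y}(h)\psi_{\xi_y}(h')\qquad(h\in J,\ h'\in1+L_y).\tag{4.2}$$
*Every $Y\in\xi_y+L_y^*$ satisfies $\chi_Y\sim f_y$.*

*Proof.* Since $\Omega\mathfrak j\subset\Omega$, we have $\mathfrak jL_y\subset L_y$. For $X\in\mathfrak j$ and $X'\in L_y$,
$$\operatorname{tr}(\xi_yXX')=\operatorname{tr}(NXX')+e_k^*XX'y\in\mathfrak p.$$
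This proves (4.2) and the first assertion.

We have $L_y^*=\mathfrak j^*+y\Omega$. So $Y=N+Z+y(e_k^*+w)$, with $\|Z\|<t$ and $\|w\|<t^{-k}=\|e_k^*\|$. Therefore
$$\chi_Y=\det(T-N-Z)-(e_k^*+w)\operatorname{adj}(T-N-Z)\,y.$$
After a diagonal conjugation over $\overline F$, our matrix norm is the maximum of the entries. So deleting $Z$ changes the determinant by less than $t^k$. The adjugate has norm at most $t^{k-1}$, and deleting $Z$ changes it by less than $t^{k-1}$. Hence $\|\chi_Y-f_y\|<\max(t^k,\|y\|/t)=\|f_y\|$. ∎

**Lemma 4.2.** *Let $\tau$ be supercuspidal of rank $k$. There are $y\in F^k$ and a $\psi$-Whittaker function $W$ of $\tau$ with*
$$\int_JW(h)\psi_{\xi_y}(h)^{-1}\,dh\ne0.\tag{4.3}$$
*For such $y$, the representation $\tau$ contains $(L_y,\xi_y)$. The roots of $f_y$ are all small if $d(\tau)\le\rho$, and all large if $d(\tau)>\rho$.*

*Proof.* By (F2), choose $W$ with $W|_P=\varphi$. Let $\mathfrak j'$ consist of the matrices in $\mathfrak j$ with zero last row. Additive measure on $\mathfrak j$ gives Haar measure on $J$. So the integral in (4.3) equals $\int_\Omega G(w)\psi(-wy)\,dw$, where
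$$G(w)=\int_{\mathfrak j'}W(1+X+e_kw)\,\psi(-\operatorname{tr}NX)\,dX.$$
The function $G$ is locally constant and $G(0)=\operatorname{vol}(\mathfrak j')\neq0$. Its Fourier transform is therefore nonzero at some $y$.

By (4.2), the integral (4.3) is a linear form on $\tau$ that transforms by $\psi_{\xi_y}$ under $1+L_y$. So $\tau$ contains this character. Lemmas 4.1 and 3.2 give the last assertion. ∎

For $\|\xi\|\le t$, let $\pi^\xi$ be the $\psi_\xi$-eigenspace of $J$ in $\pi$. It is stable under $K$. By Lemma 4.2, a supercuspidal $\pi$ of depth at most $\rho$ has $\pi^\xi\ne0$ for some companion matrix $\xi=\xi_y$ with $\|\xi\|\le t$.

**Lemma 4.3.** *Let $\pi$ be supercuspidal of rank $n\geq2$. Let $\xi=\xi_y$ satisfy $\|\xi\|\le t$ and $\pi^\xi\ne0$.*

1. *The space $\pi^\xi$ is irreducible under $P\cap K$, and also under $P'\cap K$.*
2. *Its $\psi_N$-eigenspace for $U\cap K$ is a line, spanned by a function $W^\circ$ with $W^\circ(1)=1$.*
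3. *We have $W^\circ|_P=\varphi$, and $W^\circ|_{P'}$ is supported on $U(P'\cap J)$.*

*Proof.* Note that $\psi_\xi=\psi_N$ on $P\cap J$. Let $\mathfrak u$ and $\mathfrak b=\mathfrak u^*$ be the strictly upper triangular and the upper triangular matrices.

*Step 1: for $W\in\pi^\xi$, the function $W|_P$ is supported on $U(P\cap K)$.*

Let $g\in P$ with $W(g)\ne0$. Comparing the left and right transformation laws of $W$ gives
$$g^{-1}Ng-N\in(g^{-1}\mathfrak ug\cap\mathfrak j)^*=g^{-1}\mathfrak bg+\mathfrak j^*.$$
So there is $Y$ with $\|Y-N\|<t$ and $gYg^{-1}\in N+\mathfrak b$.

Let $R(Y)$ be the matrix whose $a$-th row is $e_n^*Y^{n-a}$. Since $R(N)=1$ and $\|Y-N\|<t$, we have $R(Y)\in P\cap K$. The map $R$ sends $N+\mathfrak b$ into $U$. Hence $R(Y)g^{-1}=R(gYg^{-1})\in U$, as required.

*Step 2: if $W$ is also a $\psi_N$-eigenvector for $U\cap K$, then $W|_P=W(1)\varphi$.*

Suppose $g\in K_a$ with $1\le a<n$ and $W(g)\ne0$. For $z\in F^a$ with $\|z\|<t^{a+1}$, the element $1+ze_{a+1}^*$ lies in $U\cap K$. Moving it from the right of $g$ to the left gives $\psi(e_a^*(g-1)z)=1$. By duality, $w=e_a^*(g-1)$ has norm at most $t^{-a-1}$.

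Thus $h=1+e_aw$ lies in $J_a$ and has the same last row as $g$. It follows that $g\in U_aK_{a-1}J_a$. Start from Step 1 and $P\cap K\subset UK_{n-1}$, and descend on $a$. This shows that $W|_P$ is supported on $U(P\cap J)$, which proves the claim.

*Step 3: the assertions about $P$.*

By (F2) and Step 1, every nonzero $(P\cap K)$-stable subspace of $\pi^\xi$ contains some $W$ with $W(1)=1$. Averaging against $\psi_N^{-1}$ over $U\cap K$ preserves $W(1)$ and gives an eigenvector. By Step 2 and (F2), the eigenspace is a line. It lies in every nonzero stable subspace, so complete reducibility gives irreducibility.

*Step 4: the assertions about $P'$.*

Let $w_0$ be antidiagonal with alternating signs, and put $\iota(g)=w_0{}^tg^{-1}w_0^{-1}$. This involution preserves $U$, $\psi_N|_U$, $J$ and $K$, and exchanges $P$ and $P'$. The map $W\mapsto W\circ\iota$ sends $\pi^\xi$ onto $(\pi\circ\iota)^{\xi'}$, where
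$$\xi'=-w_0{}^t\xi w_0^{-1}\in N+\mathfrak b,\qquad\|\xi'\|\le t.$$
The matrix $b$ with columns $e_1,\xi'e_1,\dots,\xi'^{\,n-1}e_1$ lies in $U$ and has norm at most $1$. Moreover $b^{-1}\xi'b$ is a companion matrix. Conjugation by $b$ preserves $P,U,J,K$ and $\psi_N|_U$. So the irreducibility and support assertions for $P$ also hold for $\xi'$. Applying $\iota$ gives those for $P'$. ∎

## 5. Shallow twists determine deep twists

**Lemma 5.1.** *Let $\rho\in\Lambda_r$ and $0\le m\le2r$. There is a monic $f\in F[T]$ of degree $m$ whose roots are small, with at most $r$ in each cluster.*

*Proof.* Write $\rho=a/j$ as in the definition of $\Lambda_r$. For small $z$, the Galois orbit of the residue class of $\varpi^az^j$ depends only on the cluster of $z$.

Let $h\in\mathfrak o[Y]$ be monic with irreducible reduction different from $Y$. Put $g_h=\varpi^{-a\deg h}h(\varpi^aT^j)$. Its roots are small and are not in the cluster of $0$. If $h,h'$ have different reductions, no cluster contains roots of both $g_h$ and $g_{h'}$.

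If $j=r$, take $f=T^b$ or $f=T^bg_{Y-1}$, with $b\le r$.

Otherwise there are two such polynomials $g_1,g_2$ of degree at most $r$, coming from different reductions. Use two linear $h$ if $q>2$, and use $Y+1$ and $Y^2+Y+1$ if $q=2$. Consider
$$f=T^bg_1^{m_1}g_2^{m_2},\qquad b\le r,\quad m_i\deg g_i\le r.$$
Each $m_i\deg g_i$ can exceed $r/2$. So their sum runs from $0$ to beyond $r$, in steps of size at most $r$. Varying $b$ gives every degree up to $2r$. ∎

In the next two propositions, $\pi_1,\pi_2$ are supercuspidals of rank $n\ge2$ with central characters $\omega_1,\omega_2$. We fix a companion matrix $\xi$ with $\|\xi\|\le t$ and $\pi_1^\xi\ne0$.

**Proposition 5.2.** *Suppose $n\le2r+1$, $\rho\in\Lambda_r$ and $\omega_1=\omega_2$. If the gamma factors of $\pi_1,\pi_2$ agree on $\mathcal T(r,\rho)$, then $\pi_1^\xi\cong\pi_2^\xi$ as representations of $K$.*

*Proof.* By (F2), applied to the $\pi_i$ and their contragredients, there are linear isomorphisms $A,B:\pi_1\to\pi_2$ defined by
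$$(AW)|_P=W|_P,\qquad \widetilde{BW}|_P=\widetilde W|_P.$$
The map $A$ commutes with $P$, and $B$ commutes with the transpose group ${}^tP$.

Choose $z\in F^{n-1}$ so that $f_z$ is as in Lemma 5.1. Then $u=1+ze_n^*\in U$ has norm at most $1$. The upper left block of $u\xi u^{-1}$, of size $n-1$, is $\xi_z$. So $V=\pi_1(u)\pi_1^\xi$ is stable under $K$, and $J_{n-1}$ acts on it by $\psi_{\xi_z}$.

We claim that $A=B$ on $V$. Let $W\in V$. Let $W'$ be a $\psi^{-1}$-Whittaker function of an irreducible generic $\tau$ of rank $n-1$. By the definition of $A$, we have $\Psi(W,W')=\Psi(AW,W')$.

If this integral is nonzero, then $\tau$ contains $(\mathfrak j,-\xi_z)$. The roots of $f_z(-T)$ are small, with at most $r$ in each cluster. By Lemmas 4.1 and 3.2, the supercuspidal support of $\tau$ lies in $\mathcal T(r,\rho)$. By multiplicativity, the gamma factors of $\pi_1\times\tau$ and $\pi_2\times\tau$ agree.

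Whether or not the integral vanishes, (F3) gives $\widetilde\Psi(W,W')=\widetilde\Psi(AW,W')$. By (F4), $\widetilde W=\widetilde{AW}$ on $\mathrm{GL}_{n-1}(F)$, and hence on $P$. This proves the claim.

Block Gaussian elimination shows that $K$ is generated by $K\cap P$, $K\cap{}^tP$ and the scalars in $K$. So $A|_V$ commutes with $K$. Since $u\in P$ normalizes $K$, the map $A$ also embeds $\pi_1^\xi$ into $\pi_2^\xi$ as a representation of $K$. It is onto by Lemma 4.3. ∎

The next proposition does not assume that the central characters agree. Its hypothesis does imply that $\omega_2/\omega_1$ is trivial on $1+\mathfrak p$.

**Proposition 5.3.** *Suppose $\pi_1^\xi\cong\pi_2^\xi$ as representations of $K$. For every supercuspidal $\tau$ of rank $k<n$ and depth greater than $\rho$,*
$$\gamma(s,\pi_1\times\tau,\psi)=(\omega_2/\omega_1)(c(\tau))\;\gamma(s,\pi_2\times\tau,\psi).$$

*Proof.* Let $W_i^\circ\in\pi_i^\xi$ be as in Lemma 4.3. Scale the isomorphism so that it sends $W_1^\circ$ to $W_2^\circ$. By Lemma 4.3(3), the two functions agree on $P'$.

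Let $\kappa\in K$. By Lemma 4.3(1), we can write $\pi_1(\kappa)W_1^\circ=\sum_l a_l\pi_1(g_l)W_1^\circ$ with $g_l\in P'\cap K$. The isomorphism gives the same relation for $W_2^\circ$. Evaluating on $P'$, we find
$$W_1^\circ=W_2^\circ\quad\text{on }P'K.\tag{5.1}$$

*Choice of test vectors.* Apply Lemma 4.2 to $\tau$ with $\psi^{-1}$ in place of $\psi$. We obtain $y\in F^k$ satisfying (4.1), and a $\psi^{-1}$-Whittaker function $W'$ with
$$\int_{J_k}W'(h)\psi_{\xi_y}(h)\,dh\ne0.\tag{5.2}$$
Moreover $\tau$ contains $(L_y,-\xi_y)$.

Put $c=-y_1=f_y(0)$. By Lemma 3.1, some $Y\in\xi_y+L_y^*$ has $\det(-Y)$ in the class $c(\tau)$. Since $\chi_Y\sim f_y$ and $\|f_y\|=|c|$, the element $c$ also represents $c(\tau)$.

Let $u=1+ye_{k+1}^*\in U_n$ and $W_i=\pi_i(u)W_i^\circ$.

*The integrals $\Psi$.* For $g\in\mathrm{GL}_k(F)$ we have $W_i(g)=\psi(e_k^*gy)\varphi(g)$. This function is supported on $U_kJ_k$, and equals $\psi(y_k)\psi_{\xi_y}$ on $J_k$. By (5.2),
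$$\Psi(W_1,W')=\Psi(W_2,W')\ne0.\tag{5.3}$$

*The integrals $\widetilde\Psi$.* These evaluate $W_i^\circ$ only at elements
$$x=w_n\,{}^tg^{-1}w_{n,k}\,u,\qquad g\in P.$$
For every such $x$,
$$x^{-1}e_1=u^{-1}w_{n,k}e_n=e_{k+1}-y=c\,(e_1+z),$$
where $\|z\|<t$ by (4.1). Hence $\kappa=1+ze_1^*$ lies in $K$, and $cx\kappa\in P'$. So $x\in c^{-1}P'K$.

By (5.1), $\omega_1(c)W_1^\circ(x)=\omega_2(c)W_2^\circ(x)$. Therefore
$$\omega_1(c)\widetilde\Psi(W_1,W')=\omega_2(c)\widetilde\Psi(W_2,W').$$
Together with (5.3) and (F3), this proves the proposition. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* For irreducible $\tau$, let $m_\sigma(\tau)$ be its multiplicity in $\sigma$. The order of vanishing of $\gamma(s,\sigma\otimes\tau^\vee,\psi)$ at $s=0$ is $m_\sigma(\tau)-m_\sigma(\tau|\cdot|)$. Thus, on $\mathcal T(r,\rho)$, the finitely supported function $m_\sigma-m_{\sigma'}$ is invariant under twisting by $|\cdot|$. So it vanishes there.

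Cancel the constituents that lie in $\mathcal T(r,\rho)$. The hypotheses persist. If anything remains, every constituent of $\sigma$ has dimension greater than $r$. So $\sigma$ is irreducible, of dimension $n$ with $r<n\le2r+1$.

For $\tau\in\mathcal T(r,\rho)$, neither $\sigma\otimes\tau$ nor $\sigma'\otimes\tau$ now has inertia-fixed vectors. By (F1),
$$\mathrm{sw}(\sigma'\otimes\tau)=\mathrm{sw}(\sigma\otimes\tau)\le n\rho\dim\tau.\tag{6.1}$$

Write $\sigma'=\sigma'_{\le}\oplus\sigma'_{>}$, separating constituents of depth at most $\rho$ from the others. As before, $\sigma'_{\le}$ is zero or irreducible. Suppose $\sigma'_>\ne0$. Taking $\tau=1$ in (6.1) shows that $\sigma'_\le$ is nonzero of depth less than $\rho$. In particular $\rho>0$. Now take $\tau\in\mathcal T(r,\rho)$ of depth exactly $\rho$. Then (F1) gives $\mathrm{sw}(\sigma'\otimes\tau)>n\rho\dim\tau$, contradicting (6.1). So $\sigma'$ is also irreducible of depth at most $\rho$.

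Let $\tau$ be supercuspidal of rank at most $\lfloor n/2\rfloor\le r$. If $d(\tau)\le\rho$, the two gamma factors agree by hypothesis. If $d(\tau)>\rho=0$, they agree by (F6). If $d(\tau)>\rho>0$, they agree by Lemma 4.2 and Propositions 5.2 and 5.3. The theorem of Chai and Jacquet–Liu now gives $\sigma\cong\sigma'$. ∎

*Proof of Theorem A.* By (F7) and Theorem B, $\sigma_\pi\cong\sigma_{\pi'}$. So all twisted gamma factors of $\pi$ and $\pi'$ agree. Now apply [Z] in the supercuspidal case, and [Jo, Theorem A] in general. ∎

## 7. The rank is sharp: proof of Theorem C

Let $E/F$ be unramified quadratic, with conjugation $x\mapsto\bar x$. Choose a unit $\delta$ with $\bar\delta=-\delta$, and put $\psi'(x)=\psi(\operatorname{Tr}_{E/F}\delta x)$. This character is trivial on $F$ and on $\mathfrak p_E$, but not on $\mathfrak o_E$. It satisfies $\psi'(\bar x)=\psi'(-x)$.

Apply §§3–5 over $E$, with $\psi'$, $n=r$ and $\rho=1/r$. Then $J=K$ is the standard pro-$p$ Iwahori subgroup. Put $\xi=N+\varpi^{-1}e_1e_r^*$, so that $\xi^r=\varpi^{-1}$.

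Let $\nu$ be a faithful character of the cyclic group $E^\times/F^\times(1+\mathfrak p_E)$, which has order $q+1$. Put $\omega_1=\nu$ and $\omega_2=\nu^3$. Since $\nu(c)^2=\nu(c/\bar c)$,
$$(\omega_2/\omega_1)(c)=1\quad\text{whenever }\bar c\in\pm c\,(1+\mathfrak p_E).\tag{7.1}$$

Define characters of $H=E^\times\langle\xi\rangle K$ by
$$\lambda_i(z\xi^m\kappa)=\omega_i(z)\psi'_\xi(\kappa).$$
Their compact inductions $\Sigma_i$ are simple supercuspidals of $\mathrm{GL}_r(E)$, of depth $1/r$. For a tame character $\theta$ of $E^\times$, the standard formula [BH2, §2.2] reads
$$\varepsilon(\tfrac12,\Sigma_i\otimes\theta,\psi')=\theta(\det\xi)^{-1}\lambda_i(\xi)^{-1}\psi'(\operatorname{tr}\xi)=\theta(\det\xi)^{-1}.\tag{7.2}$$
Put $\sigma_i=\operatorname{Ind}_{W_E}^{W_F}\Sigma_i$. The two determinants agree, because $\omega_1=\omega_2$ on $F^\times$.

*The $\sigma_i$ are irreducible and distinct.* We need $\Sigma_1,\overline\Sigma_1,\Sigma_2,\overline\Sigma_2$ to be pairwise non-isomorphic, where the bar denotes Galois conjugation. Their central characters are $\nu,\nu^{-1},\nu^3,\nu^{-3}$. These are distinct if $q\notin\{2,3,5\}$.

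If $qr$ is odd, we still have $\nu\ne\nu^3$. Also $c(\Sigma_i)=\det\xi$, whereas $c(\overline\Sigma_i)=\det(-\xi)=-\det\xi$. These classes differ modulo $1+\mathfrak p_E$, so the four representations are again distinct.

*The $\sigma_i$ are orthogonal.* We have
$$H\cap\mathrm{GL}_r(F)=F^\times\langle\xi\rangle\,(K\cap\mathrm{GL}_r(F)),$$
and $\lambda_i$ is trivial on this group. So integration over $F^\times\backslash\mathrm{GL}_r(F)$ is a nonzero $\mathrm{GL}_r(F)$-invariant form on $\Sigma_i$. For a supercuspidal with such a form, the Asai representation $\mathrm{As}(\Sigma_i)$ contains the trivial representation [AKT, AR, H]. It is a summand of $\operatorname{Sym}^2\sigma_i$, so $\sigma_i$ is orthogonal.

*The gamma factors agree.* Let $\tau$ be an irreducible representation of $W_F$ of dimension $k<r$, and $\tau_E$ its restriction to $W_E$. By inductivity,
$$\frac{\gamma(s,\sigma_1\otimes\tau,\psi)}{\gamma(s,\sigma_2\otimes\tau,\psi)}=\frac{\gamma(s,\Sigma_1\otimes\tau_E,\psi')}{\gamma(s,\Sigma_2\otimes\tau_E,\psi')}.\tag{7.3}$$
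Here the change from $\psi\circ\operatorname{Tr}$ to $\psi'$ contributes a power of $(\omega_2/\omega_1)(\delta)$, which is $1$ by (7.1).

If $d(\tau)=0$, the ratio is $1$ by (F1), (F6) and (7.2).

Otherwise $d(\tau)\ge1/k>1/r$, and every constituent $\tau'$ of $\tau_E$ has this depth. By Lemma 4.3, both spaces $\Sigma_i^\xi$ afford the character $\psi'_\xi$ of $K$. By Proposition 5.3, the ratio is $(\omega_2/\omega_1)(c)$, where $c=\prod_{\tau'}c(\tau')$. If $\tau'$ contains $\psi'_\alpha$, its Galois conjugate contains $\psi'_{-\bar\alpha}$. Conjugation permutes the $\tau'$, so $\bar c\in\pm c(1+\mathfrak p_E)$. The ratio is $1$ by (7.1).

*The other parity.* Replace $\Sigma_i$ by its twist by the unramified quadratic character of $E^\times$. This only translates $s$ in (7.3). It multiplies $\mathrm{As}(\Sigma_i)$ by the quadratic character $\omega_{E/F}$. Since $\mathrm{As}(\Sigma)\otimes\omega_{E/F}$ is a summand of $\bigwedge^2\operatorname{Ind}\Sigma$, the new induced representations are symplectic.

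*The group $\mathrm{Sp}_{2r}$.* Apply (F7) to the orthogonal $\sigma_i$. We obtain non-isomorphic generic supercuspidals with parameters $\sigma_i\oplus\det\sigma_i$ and the required gamma factors. The case $\tau=1$ shows that their root numbers agree, and hence so do their central characters. ∎

## 8. The depth is sharp: proof of Theorem D

Now let $E=F(\varpi_E)$ with $\varpi_E^n=\varpi$, and put $\beta=\varpi_E^{-u}$, so that $|\beta|=q^d$. For a tame extension $M/F$ write $\psi_M=\psi\circ\operatorname{Tr}_{M/F}$. Choose a character $\mu$ of $E^\times$ with
$$\mu(1+x)=\psi_E(\beta x)\qquad(|x|<q^{-d/2}).$$
Choose a nontrivial character $\eta$ of $E^\times$ that is trivial on $\varpi_E$, on the roots of unity of order prime to $p$, and on $1+\mathfrak p_E^2$. Its depth, measured by the valuation of $F$, is $1/n<d/2$. Put
$$\sigma_1=\operatorname{Ind}_{W_E}^{W_F}\mu,\qquad\sigma_2=\operatorname{Ind}_{W_E}^{W_F}(\mu\eta).$$

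The $n$ conjugates of $\beta$ are pairwise at distance $q^d$. So the $n$ conjugates of $\mu$, and those of $\mu\eta$, are already distinct on the units of depth $d$ in the Galois closure of $E$. By Mackey's criterion, the $\sigma_i$ are irreducible of depth $d$, and an isomorphism between them would force $\mu=\mu\eta$. Their determinants agree, because $\eta$ is trivial on $F^\times$.

Let $\tau$ be irreducible of dimension $k\le r$, with $d(\tau)<d^+$. Since $d(\tau)\in\Lambda_r$, we have $d(\tau)<d$. Since $p>k$, we can write $\tau=\operatorname{Ind}_{W_L}^{W_F}\theta$ with $L/F$ tame of degree $k$. There is $\alpha\in L$ with $|\alpha|\le q^{d(\tau)}<|\beta|$ such that $\theta(1+x)=\psi_L(\alpha x)$ for $|x|<q^{-d(\tau)/2}$.

Write $E\otimes_FL=\prod M$ as a product of fields. Then $\sigma_1\otimes\tau$ is the sum of the representations induced from the characters
$$\Theta_M=(\mu\circ \mathrm N_{M/E})(\theta\circ \mathrm N_{M/L}).$$
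Expanding the norms gives $\Theta_M(1+x)=\psi_M((\beta+\alpha)x)$ for $|x|<q^{-d/2}$. Passing to $\sigma_2$ multiplies $\Theta_M$ by $\eta\circ\mathrm N_{M/E}$, whose depth is less than half that of $\Theta_M$. By stability for characters [BH1, §23.8], this multiplies its gamma factor by $\eta(\mathrm N_{M/E}(\beta+\alpha))^{-1}$. Hence
$$\frac{\gamma(s,\sigma_1\otimes\tau,\psi)}{\gamma(s,\sigma_2\otimes\tau,\psi)}=\eta(f(\beta)),\qquad f(T)=\mathrm N_{L/F}(T+\alpha)=T^k+\sum_{i=1}^ka_iT^{k-i}.$$

Each nonzero $a_i\beta^{-i}$ has positive $E$-valuation, congruent to $iu$ modulo $n$. By the hypothesis on $u$, this valuation is at least $2$. So $f(\beta)\in\beta^k(1+\mathfrak p_E^2)$, and $\eta(f(\beta))=1$. This proves the assertion for $\mathrm{GL}_n$.

Finally let $n=2r$ and $E_0=F(\varpi_E^2)$. As $u$ is odd, $\operatorname{Tr}_{E/E_0}\beta=0$. We may therefore choose $\mu$ trivial on $E_0^\times$. The character $\eta$ is also trivial there. So $\mu$ and $\mu\eta$ induce orthogonal representations of $W_{E_0}$, and both $\sigma_i$ are orthogonal. Their determinants are tame. Applying (F7) as at the end of §7 gives the required representations of $\mathrm{Sp}_{2r}(F)$. ∎
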